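\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gdim}{\operatorname{gdim}}

\begin{document}

\title{A simplicial proof of the universal bounds for PL fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1\le\cdots\le a_\ell$ be nonnegative integers. Sadykov proved that all closed PL $m$-manifolds can be cut into $\ell$ sectors, with $r$-fold intersections built from handles of index at most $a_r$, exactly when
\[
a_{\lambda_1}+\cdots+a_{\lambda_q}\ge m-\ell+1
\]
for all partitions $\lambda$ of $\ell$. He also proved a relative version with an arbitrary prescribed filling of the boundary. We give a short proof of the full theorem. Sufficiency is deduced from a statement about vertex colorings of arbitrary finite simplicial complexes, which is proved by repeatedly subdividing the star of one simplex. The proof uses no block bundles, compatible neighborhoods, transversality or spectral sequences.
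\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Heegaard splittings and the trisections of Gay and Kirby~\cite{GK} cut a manifold into a few pieces which, together with their intersections, need only handles of small index. Analogues in higher dimensions were introduced by Rubinstein and Tillmann~\cite{RT} and by Ben Aribi, Courte, Golla, and Moussard~\cite{BACGM}. Courte, Moussard, Ren, and Zhou~\cite{CMRZ} showed that decompositions of the second kind exist in all dimensions. They asked which bounds on the handle indices can be achieved for all manifolds of a given dimension, and found a cup-product obstruction.

Sadykov~\cite{Sa} answered this question for nondecreasing bounds in the PL category. His proof, the only earlier one known to us, removes unwanted handles one at a time by a trade of the kind studied in \cite{Ta,Si,CMRZ}. Most of the work in it goes into controlling a single trade. We give a simpler proof, in which all modifications are made to a colored simplicial complex and handles appear only at the end.

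\subsection{Main theorem and method}
Write $[\ell]=\{1,\ldots,\ell\}$. For sets $N_1,\ldots,N_\ell$ and nonempty $I\subseteq[\ell]$, write $N_I=\bigcap_{i\in I}N_i$. Fillings and the geometric dimension $\gdim$ are recalled in \S\ref{s:fillings}, with the conventions of \cite{Sa}.

A tuple $a=(a_1,\ldots,a_\ell)$ is a \emph{universal relative upper bound} in dimension $m$ if the following holds. Whenever $M$ is a compact PL $m$-manifold and $(G_1,\ldots,G_\ell)$ is a filling of $\partial M$, there is a relative filling $(N_1,\ldots,N_\ell)$ of $M$, equal to $(G_i\times[0,1])$ on a collar of $\partial M$, with $\gdim(N_I,G_I)\le a_{|I|}$ for all nonempty $N_I$. Restricting to closed $M$ gives the notion of a \emph{universal upper bound}. For $m\ge0$, we denote by $\A_{m,\ell}$ the set of integer tuples $0\le a_1\le\cdots\le a_\ell$ such that
\begin{equation}\label{eq:partitions}
a_{\lambda_1}+\cdots+a_{\lambda_q}\ge m-\ell+1
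\end{equation}
for all positive integers $\lambda_1,\ldots,\lambda_q$ with sum $\ell$.

\begin{theorem}[Sadykov {\cite[Theorem 1]{Sa}}]\label{th:main}
For $m,\ell\ge1$ and an integer tuple $a$ with $0\le a_1\le\cdots\le a_\ell$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $a\in\A_{m,\ell}$;
\item[\textup{(ii)}] $a$ is a universal upper bound in dimension $m$;
\item[\textup{(iii)}] $a$ is a universal relative upper bound in dimension $m$;
\item[\textup{(iv)}] some filling $(N_1,\ldots,N_\ell)$ of $\R P^m$ has $\gdim N_I\le a_{|I|}$ for all nonempty $N_I$.
\end{enumerate}
\end{theorem}

The main implication is $\textup{(i)}\Rightarrow\textup{(iii)}$. Coloring the vertices of a triangulation with $\ell$ colors produces a filling. Each $N_I$ collapses to a spine $Z_I$, which has one cell for each simplex whose set of colors is $I$. To delete from $Z_J$ the cell of a largest such simplex $\sigma$, with link $\Lambda$, we make the replacement
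\[
\sigma*\Lambda\ \longmapsto\ \partial\sigma*B .
\]
Here $B$ is a subdivision of the cone on $\Lambda$, colored without the colors in $J$, and it is supplied by induction on the number of colors. Each spine $Z_I$ with $I\not\supseteq J$ either stays the same or gains the product of a ball with a spine of $B$. This product formula, equation~\eqref{eq:product} below, is the whole analysis of the move.

\begin{example}
In a triangulated $4$-manifold with three colors, let $\sigma$ be a tetrahedron with two colors whose link consists of two vertices of the third color. Then $B$ is an arc of the third color. Up to subdividing this arc, the replacement is the $2$--$4$ Pachner move used to construct trisections in \cite{RT,BHRT}.
\end{example}

\subsection{Outline of the paper and relation to earlier work}
In \S\ref{s:PL} we state the classical regular neighborhood theorem and use it to turn collapses into handle decompositions. In \S\ref{s:fillings} we recall fillings. In \S\ref{s:obstruction} we prove necessity. The obstruction is that of \cite[\S7]{CMRZ} and \cite[\S4]{Sa}, but grouping the sectors into blocks reduces it to the ordinary cup-length argument.

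In \S\ref{s:colored} we relate fillings to colored triangulations. The sectors and spines of a coloring are those of Rubinstein and Tillmann~\cite{RT}; see also \cite[\S5]{Sa}. For the relative statement we need that every filling of a closed manifold comes from a coloring. Even-Zohar and Hass~\cite{EH} proved a realization result of this kind. We give a direct proof using Segal's blow-up of a cover~\cite{Se}.

In \S\ref{s:sufficiency} we prove sufficiency. From \cite[\S8]{Sa} we keep the induction on the number of labels, the treatment of intersections by increasing depth, and the observation that \eqref{eq:partitions} passes to the remaining labels. Our move is a simplicial counterpart of the handle trade, with $B$ in the role of the filled cocore. The technique of refilling the star of a maximal bad simplex using the colors absent from it comes from the coloring lemma of Hatcher and Wahl~\cite[Lemma~3.1]{HW}.

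Our contribution is to combine these ideas in an induction on the spines of a colored complex, which need not be a manifold. This makes \cite[\S\S6--7]{Sa} unnecessary. The product coordinates built there from block bundles and Singhof's lemmas are replaced by the join structure of a star. The local models need not be checked after each move, since every coloring satisfies them. No result of \cite{Sa} or \cite{CMRZ} is assumed below.

\section{PL preliminaries}\label{s:PL}

Complexes are finite, and polyhedra are compact except in local models. We write $X\searrow Y$ if $X$ collapses to $Y$. We use freely the elementary facts in \cite{RS} on subdivisions, joins, links, dual cells and collars. In particular, a complex of convex cells can be triangulated without new vertices \cite[Proposition~2.9]{RS}.

Let $W$ be a compact PL manifold and $X\subseteq W$ a subpolyhedron, which may meet $\partial W$. A \emph{regular neighborhood} of $X$ is a compact codimension $0$ PL submanifold that is a neighborhood of $X$ in $W$ and collapses to $X$. If $X$ is a subcomplex of a given triangulation of $W$, let $U(X)$ be the union of the closed simplices of the second barycentric subdivision that meet $X$.

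\begin{theorem}[{\cite[Theorem~2.11]{Hu}, \cite[Proposition~6.9 and its proof]{RS}}]\label{th:regular}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] $U(X)$ is a regular neighborhood of $X$.
\item[\textup{(b)}] Any two regular neighborhoods of $X$ are PL homeomorphic by a map fixing $X$ pointwise.
\item[\textup{(c)}] If $\sigma$ is a $k$-simplex lying neither in $X$ nor in $\partial W$, and $\partial\sigma\subseteq X$, then $U(X\cup\sigma)$ is $U(X)$ with a $k$-handle attached away from $X$.
\end{enumerate}
\end{theorem}

Call a pair of polyhedra $(X,Y)$ \emph{$d$-thin} if there are polyhedra $Y=X_0\subseteq\cdots\subseteq X_n=X$ such that, for each $k$,
\[
X_k\searrow X_{k-1}\qquad\text{or}\qquad \dim(X_k\setminus X_{k-1})\le d.
\]
This is a polyhedral analogue of having a discrete Morse function~\cite{Fo} with no critical cells above dimension $d$.

\begin{lemma}\label{l:thin}
If $(X,Y)$ is $d$-thin, then so are the following pairs:
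\begin{enumerate}
\item[\textup{(a)}] $(X',Y)$, whenever $(X',X)$ is $d$-thin;
\item[\textup{(b)}] $(A\cup X,A)$, whenever $A$ is a polyhedron with $A\cap X=Y$;
\item[\textup{(c)}] $(P\times X,P\times Y)$, whenever $P$ is a PL ball.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), concatenate the chains. For (b), use the chain $A\cup X_k$. For (c), since $P$ is PL homeomorphic to a cube, it suffices to treat $P=[0,1]$. Triangulate $(X,Y)$ and collapse the prisms over the simplices not in $Y$, in order of decreasing dimension. This gives $P\times X\searrow(P\times Y)\cup(\{0\}\times X)$. Now apply (b) with $A=P\times Y$, and then (a).
\end{proof}

\begin{lemma}\label{l:handles}
Let $W$ be a compact PL manifold and $E\subseteq\partial W$ a compact codimension $0$ submanifold, possibly empty. Suppose that $W\searrow X$, that $X\cap\partial W=E$, and that $(X,E)$ is $d$-thin. Then, up to a PL homeomorphism fixing $E=E\times\{0\}$, the manifold $W$ is obtained from $E\times[0,1]$ by attaching handles of index at most $d$ away from $E$.
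\end{lemma}

\begin{proof}
Take a chain $E=X_0\subseteq\cdots\subseteq X_n=X$ as in the definition. Triangulate $W$ so that each $X_k$ is a subcomplex, and put $U_k=U(X_k)$. We prove the conclusion for each $U_k$ in turn.

Let $E^+$ be $E$ with an outer collar added in $\partial W$. Then $E^+\times[0,1]$ is a regular neighborhood of $E$, so $U_0\cong E^+\times[0,1]\cong E\times[0,1]$ by maps fixing $E$. If $X_k\searrow X_{k-1}$, then $U_k$ and $U_{k-1}$ are both regular neighborhoods of $X_{k-1}$, so they are homeomorphic by a map fixing $E$. Otherwise $X_k$ is obtained from $X_{k-1}$ by adding simplices of dimension at most $d$, none of them in $\partial W$, and Theorem~\ref{th:regular}(c) applies. Finally, $W$ and $U_n$ are both regular neighborhoods of $X$.
\end{proof}

\section{PL fillings}\label{s:fillings}

\subsection{Fillings and relative fillings}
A \emph{filling} of a closed PL $m$-manifold $M$ is a cover by compact codimension $0$ PL submanifolds $N_1,\ldots,N_\ell$, the \emph{sectors}, with disjoint interiors and the following local form. If the sectors containing a point $z$ have labels $k_1<\cdots<k_\nu$, then $\nu\le m+1$, and in some PL chart centered at $z$,
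\begin{equation}\label{eq:model}
N_{k_r}=\{x_1,\ldots,x_{r-1}\ge0,\ x_r\le0\}\quad(r<\nu),
\qquad N_{k_\nu}=\{x_1,\ldots,x_{\nu-1}\ge0\}.
\end{equation}
Sectors may be empty or disconnected. For a cover by subpolyhedra, the local form implies the other requirements.

If $M$ has boundary, attach an external collar $N_0$. A cover $(N_1,\ldots,N_\ell)$ of $M$ is a \emph{relative filling} if $(N_0,N_1,\ldots,N_\ell)$ has the above local form at all points of $M$. We then put $G_i=N_i\cap\partial M$.

The \emph{geometric dimension} $\gdim(W,E)$ is the least $d\ge0$ such that $W$ is built on a collar of $E$ from handles of index at most $d$, as in Lemma~\ref{l:handles}. We put $\gdim W=\gdim(W,\emptyset)$.

\subsection{A symmetric local model}
The following substitution also appears in \cite[Appendix]{Sa}. For $(u_1,\ldots,u_{\nu-1})\in\R^{\nu-1}$, put $u_\nu=0$ and
\[
x_r=\max(u_{r+1},\ldots,u_\nu)-u_r\qquad(r<\nu).
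\]
This is a PL homeomorphism of $\R^{\nu-1}$, since one can solve for $u_{\nu-1},\ldots,u_1$ in turn. The inequalities $x_1,\ldots,x_{r-1}\ge0$ say that the largest of $u_1,\ldots,u_\nu$ occurs among $u_r,\ldots,u_\nu$. The inequality $x_r\le0$ says that $u_r$ is largest among the latter. Hence \eqref{eq:model} may be replaced by
\begin{equation}\label{eq:symmetric}
N_{k_r}=\{u_r=\max(u_1,\ldots,u_\nu)\}\qquad(1\le r\le\nu),
\end{equation}
where $u_1,\ldots,u_{\nu-1}$ are some of the coordinates of a PL chart and $u_\nu=0$. In this chart the intersections of sectors are convex polyhedral cones, and their facets are the intersections with one more sector. Thus each nonempty $N_I$ is a PL manifold of dimension $m-|I|+1$, and
\begin{equation}\label{eq:boundary}
\partial N_I=G_I\cup\bigcup_{i\in[\ell]\setminus I}N_{I\cup\{i\}}.
\end{equation}

\section{The cohomological obstruction}\label{s:obstruction}

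Cohomology has coefficients in $\mathbb Z_2$.

\begin{lemma}\label{l:MV}
Let $A_1,\ldots,A_k$ be subpolyhedra of a polyhedron. If $H^{n-|I|+1}(A_I)=0$ for all nonempty $I\subseteq[k]$, then $H^n(A_1\cup\cdots\cup A_k)=0$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. For $k>1$, put $A=A_1\cup\cdots\cup A_{k-1}$. Induction gives $H^n(A)=0$. Applied to the sets $A_i\cap A_k$, it also gives $H^{n-1}(A\cap A_k)=0$. Since $H^n(A_k)=0$, the Mayer--Vietoris sequence gives the claim.
\end{proof}

\begin{proposition}\label{prop:necessity}
In Theorem~\ref{th:main}, condition \textup{(iv)} implies \textup{(i)}.
\end{proposition}

\begin{proof}
Given a partition $\lambda$ of $\ell$, divide $[\ell]$ into blocks of sizes $\lambda_1,\ldots,\lambda_q$. Let $V_s$ be the union of the sectors in the $s$-th block, and put $n_s=a_{\lambda_s}+\lambda_s$. For nonempty $I$ in this block we have $n_s-|I|+1>a_{\lambda_s}\ge a_{|I|}$, so $H^{n_s}(V_s)=0$ by Lemma~\ref{l:MV}. If $x$ generates $H^1(\R P^m)$, then $x^{n_s}$ therefore lifts to $H^{n_s}(\R P^m,V_s)$. The sets $V_s$ cover $\R P^m$, so the product of these lifts vanishes. Since $x^m\ne0$, we get $n_1+\cdots+n_q\ge m+1$, which is \eqref{eq:partitions}.
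\end{proof}

\section{Fillings from colored triangulations}\label{s:colored}

\subsection{Sectors and spines}
A \emph{coloring} of a simplicial complex $K$ is any map from its vertices to a set of $\ell$ colors, usually $[\ell]$. Adjacent vertices may have the same color. For a simplex $\sigma$, let $c(\sigma)$ be its set of colors and $\#\sigma$ its number of vertices. For $x\in|K|$, let $t_i(x)$ be the sum of the barycentric coordinates of $x$ at the vertices of color $i$. Color $i$ is \emph{dominant} at $x$ if $t_i(x)=\max_k t_k(x)$. For a nonempty set $I$ of colors, put
\begin{align*}
N_I(K)&=\{x: \text{every } i\in I \text{ is dominant at } x\},\\
Z_I(K)&=\{x: t_i(x)=1/|I|\text{ for every }i\in I\}.
\end{align*}
Thus $N_I(K)$ is the intersection of the sets $N_i(K)=N_{\{i\}}(K)$ with $i\in I$.

For $\emptyset\ne J\subseteq c(\sigma)$, the set $C(\sigma,J)=\sigma\cap N_J(K)$ is a convex cell of dimension $\#\sigma-|J|$. Its interior consists of the interior points of $\sigma$ whose set of dominant colors is exactly $J$. Its faces are the cells $C(\tau,J')$ with $\tau\subseteq\sigma$ and $J'\supseteq J$. These cells subdivide $K$. The set $N_I(K)$ is the union of the cells with $J\supseteq I$, and
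\begin{equation}\label{eq:cells}
Z_I(K)=\bigcup_{c(\sigma)=I}C(\sigma,I),\qquad \dim C(\sigma,I)=\#\sigma-|I|.
\end{equation}

\begin{lemma}\label{l:local}
If a colored complex $K$ triangulates a PL $m$-manifold $M$, then the sets $N_i(K)$ have the local form of a filling at each interior point $z$ of $M$.
\end{lemma}

\begin{proof}
Realize the vertices of $K$ as a basis of a vector space, so that the $t_i$ are linear. Let $k_1<\cdots<k_\nu$ be the colors dominant at $z$. No other color is dominant near $z$, so \eqref{eq:symmetric} holds near $z$ with $u_r=t_{k_r}-t_{k_\nu}$. It remains to extend $u=(u_1,\ldots,u_{\nu-1})$ to a PL chart. We may assume $\nu\ge2$.

The simplex $\tau$ containing $z$ in its interior has a vertex $v_r$ of each color $k_r$. In particular, $\nu\le m+1$. The map $u$ sends the span $V$ of the vectors $v_r-v_\nu$ isomorphically onto $\R^{\nu-1}$. Near the origin, $|K|-z$ agrees with a polyhedral cone $Q$ that is invariant under translations parallel to $\tau$. Hence $Q=V\times F$, where $F=Q\cap\ker u$.

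The link of the origin in $Q$ is thus the join of $S^{\nu-2}$ with the link $\Gamma$ of the origin in $F$. This join is a PL sphere, and $\Gamma$ is the link in it of a top simplex of $S^{\nu-2}$. So $\Gamma$ is a PL sphere, possibly empty, and $F$ has a PL chart at the origin. Together with $u$, it gives the required chart.
\end{proof}

\begin{lemma}\label{l:collapse}
For every subcomplex $L$ of a colored complex $K$, we have $N_I(K)\searrow N_I(L)\cup Z_I(K)$.
\end{lemma}

\begin{proof}
We must remove the cells $C(\sigma,J)$ with $J\supseteq I$, $\sigma\notin L$ and $c(\sigma)\supsetneq I$. Treat these simplices $\sigma$ in order of decreasing dimension. For each one, choose $k\in c(\sigma)\setminus I$. Run through the sets $J$ with $I\subseteq J\subseteq c(\sigma)\setminus\{k\}$ in order of increasing size, and collapse $C(\sigma,J)$ from its facet $C(\sigma,J\cup\{k\})$. This facet is free. Indeed, any other cell $C(\rho,J')$ of $N_I(K)$ properly containing it has $\rho\supsetneq\sigma$ or $J'\setminus\{k\}\subsetneq J$, and so has already been removed.
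\end{proof}

\subsection{Realizing a prescribed filling}
The next lemma is needed only for the relative statement.

\begin{lemma}\label{l:realization}
For every filling $(G_1,\ldots,G_\ell)$ of a closed PL manifold $Y$, there are a colored complex $L$ and a PL homeomorphism $|L|\to Y$ taking $N_i(L)$ onto $G_i$ for all $i$.
\end{lemma}

\begin{proof}
Triangulate $Y$ so that each $G_i$ is a subcomplex. Let $\F$ be the set of pairs $(\sigma,I)$ with $\emptyset\ne I\subseteq[\ell]$ and $\sigma$ a nonempty simplex of $G_I$, ordered by inclusion in both entries. Its order complex $\Delta(\F)$ has the chains of $\F$ as simplices. We describe $\Delta(\F)$ in two ways.

First, for $p=(\sigma,I)\in\F$, let $D_p$ be the dual cell of $\sigma$ in the PL manifold $G_I$. It is spanned, in the barycentric subdivision, by the barycenters of the simplices of $G_I$ containing $\sigma$. It is a PL ball, whose boundary consists of $D_p\cap\partial G_I$ and the dual cells in $G_I$ of the simplices properly containing $\sigma$. By \eqref{eq:boundary} for the filling of $Y$,
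\[
\partial D_p=\bigcup_{q>p}D_q .
\]
Each point of $Y$ is interior to exactly one $D_p$: the set $I$ consists of all labels of the point, and $\sigma$ is the largest simplex whose dual cell in $Y$ contains it. Now $\Delta(\F_{\ge p})$ is the cone on $\bigcup_{q>p}\Delta(\F_{\ge q})$. Starting with the maximal elements and extending by cones, we obtain a PL homeomorphism $h\colon|\Delta(\F)|\to Y$ taking each $\Delta(\F_{\ge p})$ onto $D_p$. A point interior to the simplex
\begin{equation}\label{eq:chain}
(\sigma_0,I_0)<\cdots<(\sigma_k,I_k)
\end{equation}
is sent to the interior of $D_{(\sigma_0,I_0)}$. So its image lies in $G_i$ exactly when $i\in I_0$.

Second, let $\Delta^I\subset\R^\ell$ be the convex hull of the basis vectors $e_i$ with $i\in I$. The products $\sigma\times\Delta^I$ with $(\sigma,I)\in\F$ form a complex of convex cells, whose barycentric subdivision is $\Delta(\F)$. Let $L$ triangulate this cell complex without new vertices, and give the vertex $(v,e_i)$ the color $i$. Then $(t_1,\ldots,t_\ell)$ is the projection to $\R^\ell$. A point interior to \eqref{eq:chain} projects to a positive combination of the barycenters of $\Delta^{I_0}\subseteq\cdots\subseteq\Delta^{I_k}$, so its set of dominant colors is $I_0$. Therefore $h(N_i(L))=G_i$.
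\end{proof}

\section{Sufficiency of the partition inequalities}\label{s:sufficiency}

\begin{theorem}\label{th:simplicial}
Let $m\ge0$ and $a\in\A_{m,\ell}$. Let $K$ be a simplicial complex of dimension at most $m$, and let $L$ be a subcomplex with a coloring by $\ell$ colors. Then there are a subdivision $K^*$ of $K$ containing $L$ as a subcomplex, and an extension of the coloring to $K^*$, such that $(Z_I(K^*),Z_I(L))$ is $a_{|I|}$-thin for every nonempty set $I$ of colors.
\end{theorem}

\begin{proof}
We argue by induction on $\ell$, for all $m$ at once. Extend the coloring to $K$ arbitrarily. We will subdivide repeatedly, always calling the current complex $K$.

Call a set $I$ \emph{good} if $(Z_I(K),Z_I(L))$ is $a_{|I|}$-thin. Call a simplex $\sigma\notin L$ \emph{$J$-large} if $c(\sigma)=J$ and $\#\sigma>a_{|J|}+|J|$. By \eqref{eq:cells}, $J$ is good if there is no $J$-large simplex. There is never an $[\ell]$-large simplex, because $a_\ell+\ell\ge m+1$. This settles the case $\ell=1$.

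\medskip
\noindent\emph{Claim.} If there is a $J$-large simplex, then $K$ can be subdivided and the new vertices colored, without changing $L$, so that the number of $J$-large simplices drops and every good set $I\not\supseteq J$ stays good.

\medskip
The claim implies the theorem. List the nonempty sets of colors in order of increasing size. For each $J$ in turn, apply the claim until no $J$-large simplex is left. Then $J$ is good. The earlier sets stay good, since none of them contains $J$. We now prove the claim.

\medskip
\noindent\emph{The subdivision.}
Put $j=|J|<\ell$, and let $\sigma$ be a $J$-large simplex of maximal dimension. Its link $\Lambda$, which may be empty, has no vertex with color in $J$, since such a vertex could be added to $\sigma$. Let $v$ be the barycenter of $\sigma$. Then
\[
\dim(v*\Lambda)\le m+1-\#\sigma\le p,\qquad\text{where } p=m-a_j-j.
\]
Adding the part $j$ to a partition $\lambda$ of $\ell-j$ and applying \eqref{eq:partitions} gives
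\[
a_{\lambda_1}+\cdots+a_{\lambda_q}\ge m-\ell+1-a_j=p-(\ell-j)+1.
\]
So $(a_1,\ldots,a_{\ell-j})\in\A_{p,\ell-j}$. By induction, $v*\Lambda$ has a subdivision $B\supseteq\Lambda$, colored by $[\ell]\setminus J$ compatibly with $\Lambda$, such that
\begin{equation}\label{eq:B}
(Z_T(B),Z_T(\Lambda))\text{ is $a_{|T|}$-thin}\qquad\text{for }\emptyset\ne T\subseteq[\ell]\setminus J.
\end{equation}
Let $K_0$ consist of the simplices of $K$ that do not contain $\sigma$, and note that $L\subseteq K_0$. Since $\partial\sigma*v*\Lambda$ subdivides the star $\sigma*\Lambda$, we obtain a colored subdivision $K_1$ of $K$ with
\[
K_1=K_0\cup(\partial\sigma*B),\qquad K_0\cap(\partial\sigma*B)=\partial\sigma*\Lambda.
\]
The simplex $\sigma$ has disappeared. Every new simplex has a vertex in $B$, and hence a color outside $J$. So the number of $J$-large simplices drops.

\medskip
\noindent\emph{The effect on the spines.}
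Let $I\not\supseteq J$ be good. No simplex containing $\sigma$ has color set $I$, so $Z_I(K)=Z_I(K_0)$. Put $S=I\cap J$ and $T=I\setminus J$. If $T=\emptyset$, then no new simplex has color set $I$ either, and $Z_I(K_1)=Z_I(K)$.

Suppose $T\ne\emptyset$. Let $\sigma_i$ be the face of $\sigma$ spanned by its vertices of color $i$. Put $P=\prod_{i\in S}\sigma_i$, which is a ball (a point if $S=\emptyset$). Since $S\ne J$, the faces $\sigma_i$ with $i\in S$ span a proper face of $\sigma$. Hence the points of $Z_I(\partial\sigma*B)$ are exactly the points
\[
\frac1{|I|}\Bigl(\sum_{i\in S}x_i+|T|\,y\Bigr),\qquad x_i\in\sigma_i,\quad y\in Z_T(B),
\]
and this expression is unique. It gives a PL homeomorphism
\begin{equation}\label{eq:product}
\bigl(Z_I(\partial\sigma*B),\,Z_I(\partial\sigma*\Lambda)\bigr)\cong\bigl(P\times Z_T(B),\,P\times Z_T(\Lambda)\bigr).
\end{equation}
This pair is $a_{|T|}$-thin by \eqref{eq:B} and Lemma~\ref{l:thin}(c). By Lemma~\ref{l:thin}(b) with $A=Z_I(K_0)$, so is $(Z_I(K_1),Z_I(K))$. Since $a_{|T|}\le a_{|I|}$, Lemma~\ref{l:thin}(a) shows that $I$ stays good.
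\end{proof}

\begin{remark}
Treating $J$ may create $I$-large simplices for earlier sets $I$. We never return to them, because \eqref{eq:product} keeps $I$ good. In general they cannot all be removed. For $m=6$ and $a=(2,2,4)$, every $6$-simplex has a face with five vertices and at most two colors.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implications $\textup{(iii)}\Rightarrow\textup{(ii)}\Rightarrow\textup{(iv)}$ hold by definition, and $\textup{(iv)}\Rightarrow\textup{(i)}$ is Proposition~\ref{prop:necessity}. Assume (i). Let $M$ be a compact PL $m$-manifold and $(G_i)$ a filling of $\partial M$. By Lemma~\ref{l:realization}, we may identify $\partial M$ with $|L|$ for a colored complex $L$, so that $G_i=N_i(L)$. If $M$ is closed, $L$ is empty.

\medskip
\noindent\emph{The filling.}
Choose a collar $|L|\times[0,2]$ of $\partial M=|L|\times\{0\}$. Triangulate the prisms $\sigma\times[0,1]$, $\sigma\in L$, without new vertices, and call the resulting complex $L^+$. Give $(v,0)$ and $(v,1)$ the color of $v$. Then $t_i(x,s)=t_i(x)$ on $|L^+|$, so
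\begin{equation}\label{eq:collar}
N_i(L^+)=G_i\times[0,1],\qquad Z_I(L^+)=Z_I(L)\times[0,1]\searrow Z_I(L).
\end{equation}
Extend $L^+$ to a triangulation $K$ of $M$ as follows. Triangulate the closure of the complement of the collar so that its boundary subdivides $L\times\{2\}$. Then triangulate the prisms $\sigma\times[1,2]$, in order of increasing dimension, as cones on their boundaries.

Apply Theorem~\ref{th:simplicial} to $(K,L^+)$, and put $N_i=N_i(K^*)$. By \eqref{eq:collar}, these sets form the product filling on $\partial M\times[0,1]$. They have the required local form at interior points by Lemma~\ref{l:local}. At a boundary point, use the inward collar coordinate followed by a chart \eqref{eq:model} for $(G_i)$. Thus $(N_i)$ is a relative filling.

\medskip
\noindent\emph{The bounds.}
Suppose $N_I\ne\emptyset$, and put $X=G_I\cup Z_I(K^*)$. Lemma~\ref{l:collapse} gives $N_I\searrow X$. No color outside $I$ is dominant on $Z_I(K^*)$, so $X\cap\partial N_I=G_I$ by \eqref{eq:boundary}. The pair $(Z_I(K^*),Z_I(L))$ is $a_{|I|}$-thin by Theorem~\ref{th:simplicial} and \eqref{eq:collar}. Since $G_I\cap Z_I(K^*)=Z_I(L)$, Lemma~\ref{l:thin}(b) shows that $(X,G_I)$ is $a_{|I|}$-thin. Lemma~\ref{l:handles} now gives $\gdim(N_I,G_I)\le a_{|I|}$, which proves (iii).
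\end{proof}

\end{document}
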